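\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spa}{span}

\begin{document}
\title{A Banach space without randomly unconditional basic sequences or Dirichlet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Banach space $\X$ in which no basic sequence is randomly unconditionally convergent (RUC) or divergent (RUD). This answers a question of L\'opez-Abad and Tradacete. Moreover, for every basic sequence $(x_n)_n$ in $\X$ and every $1\le p<\infty$, the system $(x_nn^{-s})_n$ is neither RUC nor RUD in the Hardy space $\Ha_p(\X)$ of Dirichlet series, and the same holds for $(x_nz^n)_n$ in $H_p(\X)$. Type 2 is known to make all such systems RUC for $p=2$, and cotype 2 to make them RUD. Our space is a weak Hilbert space, so it has every type below 2 and every cotype above 2.
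\end{abstract}

\section{Introduction}

This article concerns the existence of randomly unconditional sequences, both in a Banach space and in its Hardy spaces of Dirichlet series. Let $(\eps_n)_n$ be independent random signs. A sequence $(x_n)_n$ in a Banach space is \emph{randomly unconditionally convergent} (RUC) if, for some $C$ and all finitely supported scalars $(a_n)_n$,
\[
\E\Big\|\sum_n\eps_na_nx_n\Big\|\le C\Big\|\sum_na_nx_n\Big\|.
\]
It is \emph{randomly unconditionally divergent} (RUD) if instead
\[
\Big\|\sum_na_nx_n\Big\|\le C\,\E\Big\|\sum_n\eps_na_nx_n\Big\|.
\]
The first notion is due to Billard, Kwapie\'n, Pe\l czy\'nski and Samuel \cite{BKPS}, and the second to L\'opez-Abad and Tradacete \cite{LT}. A basic sequence is unconditional exactly when it has both properties. Either one alone is much easier to obtain. For instance, $C[0,1]$ has a RUC basis \cite{W} and the Haar basis of $L_1$ is RUD \cite{LT}, although neither space has an unconditional basis.

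Gowers and Maurey \cite{GM} constructed a space without unconditional basic sequences. This only says that no basic sequence is RUC and RUD at the same time, and it leaves the following question, singled out as fundamental in \cite{LT}: \emph{does every infinite-dimensional Banach space contain a basic sequence which is RUC or RUD?}

Dirichlet series provide a still weaker kind of unconditionality, studied by Carando, Marceca, Scotti and Tradacete \cite{CMST}. If $(x_n)_n$ is RUC or RUD in $X$, then so is $(x_nn^{-s})_n$ in $\Ha_p(X)$. The converse fails: the summing basis of $c_0$ has neither property, while its Dirichlet system is unconditional in $\Ha_2(c_0)$. The main result of \cite{CMST} is that \emph{all} systems $(x_nn^{-s})_n$ are RUC in $\Ha_2(X)$ if and only if $X$ has type 2, and that all are RUD if and only if $X$ has cotype 2. One may therefore hope that \emph{some} basic sequence has a RUC or RUD Dirichlet system, at least when $X$ is close to having type 2 and cotype 2. Our main result answers both questions in the negative (see Theorem~\ref{main}).

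\bigskip
\noindent\textbf{Theorem A} There is a weak Hilbert space $\X$ with a Schauder basis such that, for every infinite basic sequence $(x_n)_n$ in $\X$ and every $1\le p<\infty$:
\begin{enumerate}[label=\rm(\alph*)]
\item $(x_n)_n$ is neither RUC nor RUD in $\X$;
\item $(x_nn^{-s})_n$ is neither RUC nor RUD in $\Ha_p(\X)$;
\item $(x_nz^n)_n$ is neither RUC nor RUD in $H_p(\X)$.
\end{enumerate}
\bigskip

The space in Theorem A is complex, and the proof also gives a real space satisfying (a). Dirichlet series and power series are listed separately because they can behave differently on a given sequence \cite[Section~3]{CMST}. Some assumption on $(x_n)_n$ is needed in (b) and (c), since a constant sequence gives unconditional systems for $p=2$.

The construction uses the coding of Maurey and Rosenthal \cite{MR}, the rapidly increasing sequences of \cite{S,GM}, and the mixed Tsirelson scheme of \cite{AD}. Its Euclidean structure goes back to the modified norms of \cite{Jo,ADKM}. The closest published construction is the weak Hilbert space of Argyros, Beanland and Raikoftsalis \cite{ABR}, which has an unconditional basis. We depart from it in two ways. First, the norm is given by subspaces of an auxiliary Hilbert space, and linear spans replace unions of disjoint sets. Second, we code finite \emph{sets} of functionals, so that the functional norming a random vector may depend on the outcome while the code does not.

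The article is organized as follows. Section~\ref{sec-def} contains the preliminaries and the definition of $\X$. In Section~\ref{sec-sep} we show that, when two sequences of random vectors can be told apart by seminorms, suitable linear combinations of them are told apart by the norm. In Section~\ref{sec-type} we use the type and cotype of $\X$ to find seminorms that distinguish a polynomial from its randomization, and we prove Theorem~A.

\section{Definitions and general results}\label{sec-def}

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and it is $\mathbb C$ whenever Hardy spaces appear. If $\alpha(n)$ is the sequence of exponents in the prime factorization of $n$, the norm of a Dirichlet polynomial is
\[
\Big\|\sum_nx_nn^{-s}\Big\|_{\Ha_p(X)}=\Big\|\sum_nx_nz^{\alpha(n)}\Big\|_{L_p(\T^\N,X)}.
\]
The norm of $H_p(X)$ is that of $L_p(\T,X)$. All random vectors below are bounded, and $\|\xi\|_{L_r}=(\E\|\xi\|^r)^{1/r}$. We freely use the inequalities of Khintchine and Kahane and the contraction principle \cite{DJT}.

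A Banach space $X$ is a \emph{weak Hilbert space} if there are $\delta,C>0$ such that every finite-dimensional $Y\subset X$ has a subspace of dimension at least $\delta\dim Y$ which is $C$-isomorphic to a Hilbert space and $C$-complemented in $X$. We need three known facts about such a space.
\begin{enumerate}[label=(\roman*)]
\item\label{fact1} $X$ is superreflexive, and it has type $p$ for all $p<2$ and cotype $q$ for all $q>2$ (see \cite{P88,P89}).
\item\label{fact2} There is $K\ge1$ such that for all $z_1,\dots,z_m\in X$ one can find $g_1,\dots,g_m\in X^*$ with
\[
\sum_lg_l(z_l)\ge\frac1K\Big\|\sum_l\eps_lz_l\Big\|_{L_2}
\quad\text{and}\quad
\Big\|\sum_l\eps_l\sum_{l'}\Pi_{l'l}\,g_{l'}\Big\|_{L_2}\le1
\]
for every contraction $\Pi$ on $\ell_2^m$. Indeed, $X$ is $K$-convex by Pisier's theorem, which gives the case $\Pi=I$. Since $X^*$ has finite cotype, its Rademacher and Gaussian sums are equivalent, and contractions do not increase Gaussian averages \cite[Chapters 12 and 13]{DJT}.
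\item\label{fact3} For every normalized basic sequence $(x_n)_n$ in $X$ there are $1<p_0\le2$ and $C_0$ such that $\|\sum b_nx_n\|\le C_0(\sum|b_n|^{p_0})^{1/p_0}$. This holds in all superreflexive spaces \cite{J72}.
\end{enumerate}

\subsection{Admissible families}

We use a variant of the Schreier hierarchy. Let $(t_\alpha)$ be a finite family of positive integers, with repetitions allowed. It is \emph{$0$-admissible} if it has at most one term. It is \emph{$(n+1)$-admissible} if it is empty or splits into at most $2^{\min t_\alpha}$ families that are $n$-admissible. Induction on $n$ gives the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} An $n$-admissible family is $(n+1)$-admissible. It remains $n$-admissible if terms are deleted or increased.
\item\label{A2} If each term $t_\alpha$ of an $n$-admissible family is replaced by an $m$-admissible family of integers $\ge t_\alpha$, the result is $(n+m)$-admissible.
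\item\label{A3} An $n$-admissible family has at most $2^{nt}$ terms that are $\le t$.
\end{enumerate}

Let $E_1<E_2<\cdots$ be successive finite intervals of $\N$, and put $\max E_0=0$. A finite set $M$ of indices is \emph{$n$-thin} if $(\max E_k)_{k\in M}$ is $n$-admissible. Thin sets will arise from the next consequence of \ref{A1}.
\begin{enumerate}[label=(A\arabic*),start=4]
\item\label{A4} Let $(t_\alpha)$ be $n$-admissible. If each $\alpha$ is assigned at most one index $k$, and this index satisfies $t_\alpha\le\max E_k$, then the assigned indices form an $n$-thin set.
\end{enumerate}
An \emph{$(n,\delta)$-weight} is a finitely supported probability $\mu=(\mu_k)_k$ such that all $\sqrt{\mu_k}$ are rational, $(\min E_k)_{\mu_k>0}$ is $(n+1)$-admissible, and $\mu(M)\le\delta^2$ for every $n$-thin set $M$. These are the repeated averages of \cite{AMT}, adapted to our families.

\begin{lemma}\label{weights}
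For $n\ge0$ and $\delta>0$, every infinite set of indices supports an $(n,\delta)$-weight. For any such weight $\mu$, any $r\ge2$ and any random variables $Y_k\ge0$,
\begin{equation}\label{thin}
\Big\|\max_{M\ n\text{-thin}}\sum_{k\in M}\mu_kY_k\Big\|_{L_r}\le\delta\max_{\mu_k>0}\|Y_k\|_{L_r}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a perfect square $N\ge2/\delta^2$ and use only indices with $\min E_k\ge N$. For $n=0$, take the uniform probability on $N$ indices.

For $n\ge1$, choose $(n-1,\delta_i)$-weights $\mu^1,\dots,\mu^N$ with successive supports and $\delta_i^2=2^{-s_{i-1}-1}\delta^2$. Here $s_0=0$, and $s_i$ is the largest point of the intervals charged by $\mu^i$. Let $\mu$ be their mean. It has the required admissibility. Let $M$ be $n$-thin, and let $\mu^{i_0}$ be the first weight that charges $M$, if there is one. Then $M$ is a union of at most $2^{s_{i_0}}$ sets that are $(n-1)$-thin, so $\mu^i(M)\le\delta^2/2$ for $i>i_0$. Hence $\mu(M)\le1/N+\delta^2/2\le\delta^2$.

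Finally, $\sum_{k\in M}\mu_kY_k\le\delta(\sum_k\mu_kY_k^2)^{1/2}$, and the triangle inequality in $L_{r/2}$ gives \eqref{thin}.
\end{proof}

\subsection{The Banach space $\X$}

Put $\theta_j=4^{-(j+1)^2}$ for $j\ge0$, so that $\sum_{h\ge j}\theta_h\le2\theta_j$. Put $n_0=1$ and, for $j\ge1$,
\[
m_j=\big(2(j+2)^2+3\big)n_{j-1},\qquad n_j=m_j+2.
\]
Let $\Omega$ be the set of finite words in the alphabet $\N_0=\{0,1,2,\dots\}$, including the empty word $\emptyset$. Let $\theta_\omega$ be the product of the $\theta_j$ over the letters of $\omega$. Then $\sum_\omega\theta_\omega\le2$.

Consider the Hilbert space $H=\ell_2(\Omega\times\N\times\N_0)$ with unit vectors $e_{\omega,n,\tau}$. Define isometries $S_j$ of $H$ and a map $J\colon c_{00}\to H$ by
\[
S_je_{\omega,n,\tau}=e_{j\omega,n,\tau},\qquad Jx=\sum_{\omega,n}\sqrt{\theta_\omega}\,x(n)\,e_{\omega,n,0}.
\]
The ranges of the $S_j$ are mutually orthogonal. A vector $f\in H$ acts on $c_{00}$ by $f(x)=\langle Jx,f\rangle$, and $(S_jf)(x)=\sqrt{\theta_j}f(x)$.

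For $E\subset\N$, we also write $E$ for the projection of $c_{00}$ or $H$ that keeps the coordinates with $n\in E$. Vectors and subspaces fixed by this projection are \emph{supported in} $E$. For a nonzero vector $f$ or subspace $V$ of $H$, let $\min f$ or $\min V$ be the least $n$ carrying a nonzero coordinate. A finite family of subspaces is $n$-admissible if the minima of its nonzero terms are.

For a closed subspace $V\subset H$, set
\[
Q_V(x)=\sup\{|f(x)|^2: f\in V,\ \|f\|_H\le1\}.
\]
This is the squared length of the orthogonal projection of $Jx$ onto $V$. Thus $Q_V$ increases with $V$ and is additive over orthogonal sums. Also $Q_{S_jV}=\theta_jQ_V$ and $Q_V(x)\le2\|x\|_{\ell_2}^2$. If $V$ is finite-dimensional and the $x_k$ are supported in disjoint intervals $E_k$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{split}
Q_V\Big(\sum_kx_k\Big)\le\sum_kQ_{E_kV}(x_k).
\end{equation}

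The coordinates with $\tau\ge1$ serve as tags. Let $T$ be the closed span of the $e_{\emptyset,n,\tau}$ with $\tau\ge1$. It is orthogonal to the ranges of $J$ and of all $S_j$. Call a vector of $H$ \emph{rational} if it has finitely many nonzero coordinates and they have rational real and imaginary parts. Let $\mathcal R$ be the set of nonzero rational vectors, fix an injection $\iota\colon\mathcal R\to\N$, and put
\[
\widehat f=f+e_{\emptyset,\min f,\iota(f)}\qquad(f\in\mathcal R).
\]
Then $\widehat f(x)=f(x)$. If $f_1,\dots,f_N\in\mathcal R$ are distinct and orthogonal to $T$, then $\|\sum c_i\widehat f_i\|_H^2\ge\sum|c_i|^2$. Consequently,
\begin{equation}\label{tags}
Q_{\spa\{\widehat f_1,\dots,\widehat f_N\}}(x)\le\sum_{i=1}^N|f_i(x)|^2.
\end{equation}

Lastly, fix an injection $\sigma$ from the set of finite sequences of finite subsets of $\mathcal R$, including the empty sequence, into $\{2,4,6,\dots\}$.

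\begin{definition}
A nonzero subspace of $S_jH$ is said to have \emph{label} $j$, and the lines $\mathbb Ke_{\emptyset,n,0}$ have label $\infty$. Let $\K$ be the smallest family of subspaces of $H$ with the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item $\K$ contains $\{0\}$ and all the lines $\mathbb Ke_{\emptyset,n,0}$.
\item\label{K2} If $j$ is even and $(W_i)$ is an $n_j$-admissible family in $\K$, then $S_j(\sum_iW_i)\in\K$.
\item\label{K3} Let $j$ be odd, let $\Phi_1,\dots,\Phi_d$ be finite subsets of $\mathcal R$, and let $I\subset\{1,\dots,d\}$. Let $(W_i)_{i\in I}$ be an $n_j$-admissible family in $\K$ such that $W_i$ has label $\sigma(\Phi_1,\dots,\Phi_{i-1})>j$, and let $f_i\in\Phi_i\cap W_i$. Then, for every finite interval $E$,
\[
S_jE\spa\{\widehat f_i:i\in I\}\in\K.
\]
\end{enumerate}
The space $\X$ is the completion of $c_{00}$ under the norm $\|x\|=\sup_{V\in\K}Q_V(x)^{1/2}$.
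\end{definition}

The supports of the $W_i$ are allowed to overlap. By induction, every $V\in\K$ is spanned by finitely many rational vectors and is orthogonal to $T$. Moreover $EV\in\K$ for every interval $E$, and $EV$ has the same label as $V$ unless it is zero.

Let $\K_n$ consist of the sums of $n$-admissible families in $\K$, and put
\[
A_n(x)=\sup_{V\in\K_n}Q_V(x).
\]
For a set $L$ of labels, define $A_n^L$ in the same way using only members with labels in $L$. We write $A_n^{\ge j}$ and $A_n^{>j}$ with the obvious meaning; both allow the label $\infty$. These are squares of seminorms, they increase with $n$, and $A_0(x)=\|x\|^2$.

\begin{lemma}\label{basic}
\begin{enumerate}[label=\rm(\alph*)]
\item\label{ba} We have $A_n^L(Ex)\le A_n^L(x)$ for intervals $E$. If the $x_k$ are supported in successive intervals, then $A_n^L(\sum x_k)\le\sum A_n^L(x_k)$.
\item\label{bb} If $E_1<\dots<E_d$ and $(\min E_k)_k$ is $n$-admissible, then $\sum_k\|E_kx\|^2\le A_n(x)$.
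\item\label{bc} For even $j$ we have $\theta_jA_{n_j}\le A_0$. In particular $A_1\le4A_0$, and $A_n\le c_nA_0$ for some constants $c_n$.
\item\label{bd} $A_n^L$ is countably subadditive in $L$, and $A_n^{\{j\}}\le\theta_jA_{n+n_j}$ for all $j\in\N_0$.
\item\label{be} For $j\ge1$ we have $A_{3n_{j-1}}\le\theta_{j+1}A_{m_j}+2A_{m_j}^{\ge j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{ba} follows from \eqref{split} and \ref{A1}. For \ref{bb}, take $V_k\in\K$ and use the orthogonal sum $\sum_kE_kV_k\in\K_n$. Part \ref{bc} follows from \ref{K2}.

Subspaces with different labels are orthogonal, which gives the first half of \ref{bd}. If $U\in\K$ has label $j$, then $U\subset S_j(T+\sum_iW_i)$ for an $n_j$-admissible family $(W_i)$ in $\K$. After restricting to $[\min U,\infty)$, we may assume that the $W_i$ are supported there. By \ref{A2}, the sum of an $n$-admissible family of such $U$ lies in $S_j(T+W)$ for some $W\in\K_{n+n_j}$. Since $Q_{T+W}=Q_W$, this proves \ref{bd}.

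From \ref{bd} we get $A_n\le\frac12A_{n+n_{j-1}}+A_n^{\ge j}$. Iterating this $2(j+2)^2$ times, starting at $n=3n_{j-1}$, gives \ref{be}.
\end{proof}

By \ref{ba}, the unit vectors form a bimonotone basis of $\X$. By \ref{bc}, each $A_n$ extends continuously to $\X$.

\begin{proposition}\label{euclid}
Let $F\subset\X$ have dimension at most $D$ and be supported in $(5D,\infty)$. For every $n$ there is $V\in\K_{n+1}$ such that $A_n\le16\,Q_V$ on $F$. Consequently, $\X$ is a weak Hilbert space.
\end{proposition}

\begin{proof}
The unit sphere of $F$ for the norm $A_n^{1/2}$ has a $\frac12$-net with at most $5^{2D}\le2^{5D}$ points. For each point $x$ of the net, choose $V_x\in\K_n$ supported in $(5D,\infty)$ with $Q_{V_x}(x)^{1/2}\ge\frac34$. Then $V=\sum_xV_x\in\K_{n+1}$, and $Q_V^{1/2}\ge\frac14$ on the sphere.

Take $n=0$. The operator sending $x$ to the projection of $Jx$ onto $V$ has norm at most $2$ on $\X$, and it is bounded below by $\frac14$ on $F$. Hence $F$ is $8$-isomorphic to a Hilbert space and $8$-complemented. Every subspace of dimension $m\ge6$ contains such an $F$ of dimension $D=\lfloor m/6\rfloor$. For $m<6$, any line will do.
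\end{proof}

Each $Q_V$ is a quadratic form. So if $z_1,\dots,z_D$ are supported in $(5D,\infty)$ and $u_1,\dots,u_D$ are orthonormal scalar random variables, Proposition~\ref{euclid} gives
\begin{equation}\label{orth}
\begin{aligned}
\E A_n\Big(\sum_du_dz_d\Big)&\le16\sum_dA_{n+1}(z_d),\\
\sum_dA_n(z_d)&\le16\,\E A_{n+1}\Big(\sum_du_dz_d\Big).
\end{aligned}
\end{equation}

We close the section by showing that, far along the basis, any seminorm dominated by the norm is almost given by functionals that we can code. The proof is Maurey's empirical method \cite{P81}.

\begin{lemma}\label{sample}
Let $E$ be a finite interval, let $\delta=5\cdot2^{-(\min E)/2}$, and let $q\le\|\cdot\|$ be a seminorm. There is a finite set $\Psi$ of rational vectors in the unit ball of $H$, each lying in a member of $\K_1$ supported in $E$, such that
\[
q(x)-\delta\|x\|\le\max_{f\in\Psi}\operatorname{Re}f(x)\le\max_{f\in\Psi}|f(x)|\le q(x)+\delta\|x\|
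\]
for all $x$ supported in $E$.
\end{lemma}

\begin{proof}
Put $t=\min E$, and let $\|\cdot\|_*$ be the dual norm of the finite-dimensional space $E\X$. Let $\mathcal N$ be the set of rational vectors of norm at most $1$ in $H$ that lie in members of $\K$ supported in $E$. Then $\|x\|=\sup_{f\in\mathcal N}\operatorname{Re}f(x)$ on $E\X$. So the convex hull of $\mathcal N$ is dense in the dual ball.

Write a point of this convex hull as $g=\E f_1$, where $f_1,\dots,f_{2N}$ are independent, identically distributed elements of $\mathcal N$ and $N=2^{t-1}$. For each outcome they lie in a common $V\in\K_1$ supported in $E$, and $\|f\|_*\le2\|f\|_H$ for $f\in V$. Therefore
\[
\E\Big\|g-\frac1N\sum_{i\le N}f_i\Big\|_*\le2\,\E\Big\|\frac1N\sum_{i\le N}(f_{N+i}-f_i)\Big\|_H\le2\sqrt{2/N}=4\cdot2^{-t/2}.
\]
Thus every functional in the dual ball is at distance less than $\delta$ from a vector of the required kind. The set $\{g:|g|\le q\}$ is compact, so it is covered by finitely many open $\delta$-balls that meet it and are centred at such vectors. By the Hahn--Banach theorem, the centres form a suitable set $\Psi$.
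\end{proof}

\section{The separation property}\label{sec-sep}

The purpose of \ref{K3} is to obtain the following property of $\X$. It requires no independence assumptions.

\begin{proposition}\label{criterion}
Let $2\le r<\infty$ and $C\ge1$. Let $\xi_k,\zeta_k$ be random vectors supported in successive finite intervals $E_k$, and let $q_k\le\|\cdot\|$ be seminorms. Assume that
\[
\|A_k(\zeta_k)\|_{L_r}\le C,\qquad \E\|\xi_k\|\le C,\qquad \E q_k(\xi_k)\ge\frac1C,\qquad \|q_k(\zeta_k)\|_{L_{2r}}\to0.
\]
Then for every $\eta>0$ there are finitely supported $a_k\ge0$ such that
\[
\Big\|\sum_ka_k\zeta_k\Big\|_{L_{2r}}<\eta\,\E\Big\|\sum_ka_k\xi_k\Big\|.
\]
\end{proposition}

The proof makes two uses of the next lemma, which is our version of the usual estimate for rapidly increasing sequences.

\begin{lemma}\label{RIS}
Let $r\ge2$, and let $\zeta_k$ be random vectors supported in successive finite intervals $E_k$. Assume that for each $n$ we have $\|A_n(\zeta_k)\|_{L_r}\le C$ for all large $k$. For every $j\ge1$ there is an $(m_j,\theta_{j+1})$-weight $\mu$, supported as far out as we wish, such that $\zeta=\sum_k\sqrt{\mu_k}\zeta_k$ satisfies
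\[
\|A_{m_j}(\zeta)\|_{L_r}\le C,\qquad\|A_{m_j}^{\ge j}(\zeta)\|_{L_r}\le4C\theta_j,\qquad\|A_{m_j}^{>j}(\zeta)\|_{L_r}\le4C\theta_{j+1}.
\]
\end{lemma}

\begin{proof}
Write $m=m_j$. Choosing integers and vectors alternately, we pass to a subsequence and find $h_1<h_2<\cdots$ such that $Y_k=A_{m+n_{h_k}}(\zeta_k)$ satisfies $\|Y_k\|_{L_r}\le C$ and
\[
4\theta_{h_{k+1}}\|\zeta_k\|_{\ell_2}^2\le C\theta_{j+1}
\]
for all outcomes. Let $\mu$ be any $(m,\theta_{j+1})$-weight on this subsequence. The first estimate follows from Lemma~\ref{basic}\ref{ba}.

Let $i\in\{j,j+1\}$, and let $V$ be the sum of an $m$-admissible family $(V_\alpha)$ in $\K$ with labels $\ge i$. Call $k$ exceptional if $E_kV_\alpha\ne\{0\}$ for some $V_\alpha$ whose label is $\infty$ or lies in $[h_k,h_{k+1})$. Each $\alpha$ accounts for at most one $k$, so the exceptional set is $m$-thin by \ref{A4}.

For every $k$ we have $Q_{E_kV}(\zeta_k)\le Y_k$. If $k$ is not exceptional, Lemma~\ref{basic}\ref{bd} gives
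\[
Q_{E_kV}(\zeta_k)\le\sum_{i\le h<h_k}\theta_hY_k+\sum_{h\ge h_{k+1}}2\theta_h\|\zeta_k\|_{\ell_2}^2\le2\theta_iY_k+C\theta_{j+1}.
\]
By \eqref{split},
\[
A_m^{\ge i}(\zeta)\le2\theta_i\sum_k\mu_kY_k+C\theta_{j+1}+\max_{M\ m\text{-thin}}\sum_{k\in M}\mu_kY_k.
\]
By \eqref{thin}, the $L_r$-norm of the right side is at most $4C\theta_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
For $j\ge1$ and a finite set $\Phi\subset\mathcal R$, put
\[
\Gamma_j=A_{3n_{j-1}}+\frac{\theta_j}{\theta_{j+1}}A_{3n_{j-1}}^{>j},\qquad\rho_\Phi(x)=\max_{f\in\Phi}|f(x)|.
\]

\emph{Step 1: pairs with a prescribed label.} Let $j\ge2$ be even and $\eta'>0$. We claim that, arbitrarily far out, there are a finite interval $F$, combinations $v=\sum a_k\zeta_k$ and $w=\sum a_k\xi_k$ supported in $F$ with the same coefficients $a_k\ge0$, and a finite set $\Phi\subset\mathcal R$ with two properties. First, each $f\in\Phi$ has $\|f\|_H\le1$ and lies in a member of $\K$ with label $j$ supported in $F$. Second,
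\begin{equation}\label{pair}
\|\Gamma_j(v)\|_{L_r}\le13C,\qquad\|\rho_\Phi(v)^2\|_{L_r}\le\eta',\qquad\E\rho_\Phi(w)\ge\frac1{2C}.
\end{equation}

Take $\mu$ from Lemma~\ref{RIS} and put $a_k=\sqrt{\mu_k/\theta_j}$. Let $F$ be the smallest interval containing the $E_k$ charged by $\mu$. Lemma~\ref{basic}\ref{be} gives
\[
\|\Gamma_j(v)\|_{L_r}\le\theta_j^{-1}\big(C\theta_{j+1}+8C\theta_j+4C\theta_j\big)\le13C.
\]
Let $\Psi_k$ and $\delta_k$ be given by Lemma~\ref{sample} for $E_k$ and $q_k$, and note that $\delta_k\to0$. Let $\Phi$ consist of the nonzero vectors $S_j\sum_k\sqrt{\mu_k}f_k$ with $f_k\in\Psi_k$. The first property follows from \ref{A2} and \ref{K2}, because $n_j=m_j+2$. Moreover,
\begin{align*}
\rho_\Phi(v)&\le\sum_k\mu_k\big(q_k(\zeta_k)+\delta_k\|\zeta_k\|\big),\\
\rho_\Phi(w)&\ge\sum_k\mu_k\big(q_k(\xi_k)-\delta_k\|\xi_k\|\big).
\end{align*}
So \eqref{pair} holds when $\mu$ is supported far enough out.

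\medskip
\emph{Step 2: a coded sequence.} Use Step 1 to choose $v_k,w_k,\Phi_k$ inductively on successive intervals $F_k$, with
\[
j_k=\sigma(\Phi_1,\dots,\Phi_{k-1})\qquad\text{and}\qquad\eta'_k=2^{-k(1+\max F_{k-1})}.
\]
Write $C'=13C$, $\rho_k=\rho_{\Phi_k}$ and $Y_k=\Gamma_{j_k}(v_k)$. The $j_k$ are distinct, so they tend to infinity. Hence Lemma~\ref{RIS} applies to $(v_k)_k$ with constant $C'$.

Fix an odd $j$ and put $m=m_j$. Take the weight $\mu$ of that lemma so far out that every $k$ in its support satisfies
\[
k\ge m,\qquad j_k>j,\qquad\theta_{j_k+1}/\theta_{j_k}\le\theta_{j+1}.
\]
From now on $k$ ranges over this support. Put $v=\sum\sqrt{\mu_k}v_k$ and $w=\sum\sqrt{\mu_k}w_k$.

For a given outcome, choose $f_k\in\Phi_k$ with $|f_k(w_k)|=\rho_k(w_k)$. By \ref{K3}, the subspace $S_j\spa\{\widehat f_k\}_k$ belongs to $\K$. The $\widehat f_k$ are orthogonal and $\|\widehat f_k\|_H^2\le2$, so
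\[
\|w\|^2\ge\frac{\theta_j}2\sum_k\mu_k\rho_k(w_k)^2\ge\frac{\theta_j}2\Big(\sum_k\mu_k\rho_k(w_k)\Big)^2.
\]
It follows that
\begin{equation}\label{lower}
\E\|w\|\ge\frac{\sqrt{\theta_j}}{3C}.
\end{equation}

\medskip
\emph{Step 3: the label $j$ hardly sees $v$.} Let $(U_\alpha)$ be an $m$-admissible family of members of $\K$ with label $j$. Write
\[
U_\alpha=S_jE^\alpha\spa\{\widehat f_{\alpha i}\}_i,\qquad f_{\alpha i}\in\Phi_i^\alpha\cap W_{\alpha i},
\]
as in \ref{K3}. We may shrink $E^\alpha$ so that $\min E^\alpha=\min U_\alpha$. Then $\sum_\alpha U_\alpha=S_jW$, where $W$ is spanned by the vectors $E^\alpha\widehat f_{\alpha i}\in T+E^\alpha W_{\alpha i}$. By \ref{A2}, the family $(E^\alpha W_{\alpha i})_{\alpha,i}$ is $2n_j$-admissible. Thus, for every $k$,
\[
Q_{F_kW}(v_k)\le A_{2n_j}(v_k)\le Y_k.
\]

Call $k$ exceptional if, for some $\alpha$ with $\min E^\alpha\le\max F_k$, one of the following holds:
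\begin{itemize}
\item $\min E^\alpha>\max F_{k-1}$;
\item $\max E^\alpha\in F_k$;
\item $k$ is the first index at which the sequences $(\Phi_i^\alpha)_i$ and $(\Phi_i)_i$ have different terms.
\end{itemize}
For each $\alpha$, each alternative accounts for at most one $k$. By \ref{A4}, the exceptional set is a union of three $m$-thin sets.

Let $k$ be nonexceptional. If $E^\alpha$ meets $F_k$, then $F_k\subset E^\alpha$ and $\min U_\alpha\le\max F_{k-1}$. By \ref{A3}, there are at most $2^{m\max F_{k-1}}$ such $\alpha$. Divide the corresponding generators $F_k\widehat f_{\alpha i}$ of $F_kW$ into two groups, according to whether $W_{\alpha i}$ has label $j_k$ or not. The groups are orthogonal to each other, since they have different labels and different tags.

In the first group, the injectivity of $\sigma$ forces $i=k$ and $\Phi_l^\alpha=\Phi_l$ for all $l<k$. As $k$ is not exceptional, also $\Phi_k^\alpha=\Phi_k$. So these generators have the form $\widehat f$ with $f\in\Phi_k$. By \eqref{tags}, their contribution to $Q_{F_kW}(v_k)$ is at most
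\[
Z_k=2^{m\max F_{k-1}}\rho_k(v_k)^2,\qquad\text{where}\quad\|Z_k\|_{L_r}\le2^{-k}\le\theta_{j+1}.
\]
In the second group, the labels exceed $j$ and differ from $j_k$. For $h<j_k$ we have $2n_j+n_h\le3n_{j_k-1}$. By Lemma~\ref{basic}\ref{bd}, this group contributes at most
\[
\sum_{j<h<j_k}\theta_hA_{2n_j+n_h}(v_k)+A_{2n_j}^{>j_k}(v_k)\le\Big(2\theta_{j+1}+\frac{\theta_{j_k+1}}{\theta_{j_k}}\Big)Y_k\le3\theta_{j+1}Y_k.
\]
Apply \eqref{split} and take the supremum over $(U_\alpha)$ to get
\[
A_m^{\{j\}}(v)\le\theta_j\Big(\sum_k\mu_k(Z_k+3\theta_{j+1}Y_k)+3\max_{M\ m\text{-thin}}\sum_{k\in M}\mu_kY_k\Big).
\]
By \eqref{thin}, $\|A_m^{\{j\}}(v)\|_{L_r}\le7C'\theta_j\theta_{j+1}\le C'\theta_{j+1}/2$.

Lemma~\ref{basic}\ref{be} gives $\|v\|^2\le\theta_{j+1}A_m(v)+2A_m^{>j}(v)+2A_m^{\{j\}}(v)$. Together with Lemma~\ref{RIS}, this yields
\[
\|v\|_{L_{2r}}^2\le10C'\theta_{j+1}.
\]
Since $\theta_{j+1}/\theta_j\to0$, comparison with \eqref{lower} for large odd $j$ completes the proof.
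\end{proof}

\section{The role of type and cotype}\label{sec-type}

The three parts of Theorem A are instances of one statement. Let $(\phi_n)_n$ be unimodular functions on a probability space. We say that they \emph{contain progressions} if there is a unimodular function $\psi$ such that, for every $D$, there are arbitrarily large indices $\nu_1<\dots<\nu_D$ with $\phi_{\nu_{d+1}}=\psi\phi_{\nu_d}$ for all $d<D$. The constant system $\phi_n=1$ and the system $\phi_n=z^n$ have this property. So does $\phi_n=z^{\alpha(n)}$, with $\nu_d=2^dN$ and $\psi=z_1$. Over the real field we consider only $\phi_n=1$.

\begin{theorem}\label{main}
Let $(\phi_n)_n$ contain progressions, let $(x_n)_n$ be a basic sequence in $\X$, and let $1\le p<\infty$. Then $(x_n\phi_n)_n$ is neither RUC nor RUD in $L_p(\X)$.
\end{theorem}

Let $\Ha_p^{rad}(X)$ be the Banach space of Dirichlet series that belong to $\Ha_p(X)$ after almost every change of signs (see \cite{CMST}). The theorem has the following consequence.

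\begin{corollary}
For every basic sequence $(x_n)_n$ in the complex space $\X$ and every $1\le p<\infty$, both $\Ha_p(\X)\setminus\Ha_p^{rad}(\X)$ and $\Ha_p^{rad}(\X)\setminus\Ha_p(\X)$ contain a series of the form $\sum a_nx_nn^{-s}$. No infinite-dimensional subspace of $\X$ has type $2$ or cotype $2$.
\end{corollary}

\begin{proof}
The series of this form make up a closed subspace of each of the two spaces. By the closed graph theorem, an inclusion between these subspaces would make $(x_nn^{-s})_n$ RUC or RUD. The second assertion follows from the characterization in \cite{CMST}, since every infinite-dimensional subspace contains a basic sequence.
\end{proof}

To prove Theorem~\ref{main} we verify the hypotheses of Proposition~\ref{criterion}. The bounds on $A_k$ come from a randomized form of James's blocking argument, which is standard in mixed Tsirelson spaces \cite{AD,ADKM}.

\begin{lemma}\label{flat}
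For every $n$ there is $\beta_n>0$ with the following property. Let $\gamma_1,\gamma_2,\dots$ be Rademacher sums on disjoint sets of signs, supported in successive finite intervals, with $\frac1{64}\le\E\|\gamma_i\|^2\le64$. Then some finite combination $\gamma=\sum b_i\gamma_i$, with $b_i\ge0$ and $\sum b_i^2=1$, satisfies
\[
\E\|\gamma\|^2\ge\beta_n\qquad\text{and}\qquad\E A_n(\gamma)\le10\,\E\|\gamma\|^2.
\]
\end{lemma}

\begin{proof}
Since $n_j\ge2^j$, we can choose an even $j$ such that $h=\lfloor n_j/(n+1)\rfloor$ and $\beta_n=\theta_j/64$ satisfy $64\cdot2^{-h}<\beta_n$. Say that a combination as in the statement has \emph{order} $m$ if the left endpoints of the intervals it uses form an $m$-admissible family. By Lemma~\ref{basic}\ref{bb} and \ref{bc}, all combinations of order $n_j$ satisfy the first inequality. Suppose that none of them satisfies the second.

Let $(\zeta_k)_k$ be combinations of order $m\le n_j-n-1$ on successive intervals $E_k$, with $\E\|\zeta_k\|^2\le c$. Pass to a subsequence with $\min E_k\ge n\max E_{k-1}$. Put $\zeta=\sum\sqrt{\mu_k}\zeta_k$ for an $(n,\delta)$-weight $\mu$. By \ref{A2}, $\zeta$ has order $m+n+1$.

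Let $V$ be the sum of an $n$-admissible family $(V_\alpha)$ in $\K$. The indices $k$ for which some $\min V_\alpha$ lies in $(\max E_{k-1},\max E_k]$ form an $n$-thin set. For any other $k$, at most $2^{\min E_k}$ of the spaces $E_kV_\alpha$ are nonzero, by \ref{A3}. For such $k$ we have $E_kV\in\K_1$, and so $Q_{E_kV}\le4A_0$. By \eqref{split},
\[
A_n(\zeta)\le4\sum_k\mu_k\|\zeta_k\|^2+c_n\max_{M\ n\text{-thin}}\sum_{k\in M}\mu_k\|\zeta_k\|^2.
\]
Kahane's inequality and \eqref{thin} give $\E A_n(\zeta)\le5c$ for small $\delta$. By our assumption, $\E\|\zeta\|^2\le c/2$.

Such a $\zeta$ exists arbitrarily far out, so we obtain a new successive sequence, with order $m+n+1$ and bound $c/2$. Starting from $(\gamma_i)_i$ and repeating $h$ times, we reach a combination of order $n_j$ with $\E\|\gamma\|^2\le64\cdot2^{-h}<\beta_n$. This is a contradiction.
\end{proof}

We now describe the two random vectors to be separated. Let $D\ge2$ be a power of $2$. In the complex case, put $u=(t,t^2,\dots,t^D)$ with $t$ uniform on $\T$. In the real case, let $u$ be a uniformly chosen row of a $D\times D$ Hadamard matrix. In both cases $u_1,\dots,u_D$ are unimodular and orthonormal.

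A \emph{$(D,\kappa)$-array}, where $\kappa\le1$, is a family of unit vectors $x_{l,d}\in\X$, with $l\in\N$ and $1\le d\le D$, satisfying two conditions. The rows $(x_{l,d})_d$ are supported in successive finite intervals, and
\begin{equation}\label{weak}
\frac1D\sum_{l,d}|g(x_{l,d})|^2\le\kappa^2\|g\|^2\qquad\text{for all }g\in\X^*.
\end{equation}
For finitely supported $a_l\ge0$, and with $u$ and all signs independent, put
\begin{equation}\label{PG}
P=\frac1{\sqrt D}\sum_{l,d}a_l\,\eps_l\,u_d\,x_{l,d},\qquad G=\frac1{\sqrt D}\sum_{l,d}a_l\,\eps_{l,d}\,x_{l,d}.
\end{equation}

These vectors have comparable size if the array is supported in $(5D,\infty)$. Indeed, for each $d$ the vectors $z_d=D^{-1/2}\sum_la_l\eps_lx_{l,d}$ and $z'_d=D^{-1/2}\sum_la_l\eps_{l,d}x_{l,d}$ have the same distribution. We have $P=\sum u_dz_d$, and $G$ is distributed as $\sum\eps'_dz'_d$ for new independent signs $\eps'_d$. Applying \eqref{orth} conditionally, we get
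\begin{equation}\label{compare}
\E A_n(P)\le256\,\E A_{n+2}(G),\qquad\E A_n(G)\le256\,\E A_{n+2}(P).
\end{equation}

Since $P$ and $G$ have the same covariance, no Hilbertian seminorm distinguishes them in $L_2$. Other seminorms do, because $u$ is essentially confined to $D^2$ values. Put $L_i=D^{2i^2}$. Call $(a_l)_l$ \emph{graded} if $\sum a_l^2=1$ and there are sets $B_1<\dots<B_S$ with $|B_i|=L_i$ such that $a_l$ is constant on each $B_i$ and zero elsewhere. Let $K$ be the constant of fact \ref{fact2} for $\X$.

\begin{lemma}\label{separate}
Let $P$ and $G$ be built from a $(D,\kappa)$-array and graded coefficients, and put
\[
\delta=6\kappa\sqrt{\log_2D}+8D^{-1/2}.
\]
Let $(\xi,\zeta)$ be either $(G,P)$ or $(P,G)$. Then there is a seminorm $q\le\|\cdot\|$ such that
\[
\|q(\xi)\|_{L_2}\ge\frac1{2K}\|\xi\|_{L_2}-\delta\qquad\text{and}\qquad\|q(\zeta)\|_{L_2}\le\delta.
\]
\end{lemma}

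\begin{proof}
Throughout, $l$ ranges over $B_1\cup\dots\cup B_S$. In the complex case, define $u'$ by replacing $t$ with the nearest root of unity of order dividing $D^2$. In the real case, put $u'=u$. Then $u'$ takes at most $D^2$ values $\upsilon$, its coordinates are orthonormal, and $|u_d-u'_d|\le\pi/D$. Put
\[
y_l(\upsilon)=\frac1{\sqrt D}\sum_d\upsilon_dx_{l,d},\qquad P'=\sum_l\eps_la_ly_l(u').
\]
By Lemma~\ref{basic}\ref{ba}, $\|P-P'\|\le\pi D^{-1/2}$.

Set $m=2\log_2D$ and $\lambda=2\sqrt m$. A scalar Rademacher sum $Z$ satisfies $\|Z\|_{L_m}\le\sqrt m\,\|Z\|_{L_2}$. Also, for any random variables $Z_\upsilon$,
\begin{equation}\label{maximal}
\big\|\max_\upsilon|Z_\upsilon|\big\|_{L_2}\le(D^2)^{1/m}\max_\upsilon\|Z_\upsilon\|_{L_m}=2\max_\upsilon\|Z_\upsilon\|_{L_m}.
\end{equation}

\emph{The case $(\xi,\zeta)=(G,P)$.} Fact \ref{fact2} gives a Rademacher sum $g^\eps=\sum\eps_{l,d}g_{l,d}$ in $\X^*$ with
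\[
\|g^\eps\|_{L_2}\le1\qquad\text{and}\qquad\E g^\eps(G)\ge K^{-1}\|G\|_{L_2}.
\]
With the convention $0/0=0$, put
\[
s_l(\upsilon)=\|g^\eps(y_l(\upsilon))\|_{L_2},\qquad
\Lambda(\eps)=\frac1\lambda\Big(\sum_la_l^2\max_\upsilon\frac{|g^\eps(y_l(\upsilon))|^2}{s_l(\upsilon)^2}\Big)^{1/2}.
\]
By \eqref{maximal}, $\|\Lambda\|_{L_2}\le1$. Define
\[
q(x)=\max_\eps\frac{|g^\eps(x)|}{\|g^\eps\|+\Lambda(\eps)},
\]
where the maximum runs over all choices of signs. Then $q\le\|\cdot\|$ and
\[
K^{-1}\|G\|_{L_2}\le\E\big[(\|g^\eps\|+\Lambda)\,q(G)\big]\le2\|q(G)\|_{L_2}.
\]
On the other hand, the Cauchy--Schwarz inequality gives $q(P')\le\lambda(\sum_ls_l(u')^2)^{1/2}$. By the orthonormality of the $u'_d$ and \eqref{weak},
\[
\E\sum_ls_l(u')^2=\E\,\frac1D\sum_{l,d}|g^\eps(x_{l,d})|^2\le\kappa^2.
\]
Hence $\|q(P)\|_{L_2}\le\lambda\kappa+\pi D^{-1/2}\le\delta$.

\medskip
\emph{The case $(\xi,\zeta)=(P,G)$.} Fix a value $\upsilon$. Write $y_l=y_l(\upsilon)$ and $P_\upsilon=\sum\eps_la_ly_l$, and let $(g_l)_l$ be given by fact \ref{fact2} for the vectors $a_ly_l$.

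We first modify these functionals so that they vanish on the earlier groups of rows. Let $\Pi_i$ be the orthogonal projection of $\ell_2(B_i)$ onto the space of those $c$ for which $\sum_{l\in B_i}c_lg_l$ vanishes on all $x_{l',d}$ with $l'\in B_1\cup\dots\cup B_{i-1}$. Then $\Pi_1=I$, and $I-\Pi_i$ has rank at most $2DL_{i-1}$ for $i\ge2$. Put
\[
f_l=\sum_{l'\in B_i}(\Pi_i)_{l'l}\,g_{l'}\quad(l\in B_i),\qquad f^\eps=\sum_l\eps_lf_l.
\]
By fact \ref{fact2}, $\|f^\eps\|_{L_2}\le1$.

This modification costs little. We have $a_l^2\le1/L_i$ on $B_i$, and $|g(y_l)|^2\le\sum_d|g(x_{l,d})|^2$ for $g\in\X^*$. So \eqref{weak}, applied to $\sum\eps_lg_l$ and averaged over the signs, gives
\[
\sum_{l,l'\in B_i}|g_{l'}(a_ly_l)|^2\le D/L_i.
\]
By the Cauchy--Schwarz inequality for the Hilbert--Schmidt norm,
\[
\Big|\sum_l(g_l-f_l)(a_ly_l)\Big|\le\sum_{i\ge2}\Big(\frac{2D^2L_{i-1}}{L_i}\Big)^{1/2}=\sqrt2\sum_{i\ge2}D^{2-2i}\le2D^{-2}.
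\]
Therefore
\begin{equation}\label{trace}
|\E f^\eps(P_\upsilon)|\ge K^{-1}\|P_\upsilon\|_{L_2}-2D^{-2}.
\end{equation}

Next put $s_l^2=D^{-1}\sum_{l',d}|f_l(x_{l',d})|^2$. Applying \eqref{weak} to $f^\eps$ and averaging, we get $\sum_ls_l^2\le\kappa^2$. If $l\in B_i$, then $f_l$ vanishes on the earlier groups. The coefficients $a_{l'}$ equal $a_l$ on $B_i$, and they are at most $L_{i+1}^{-1/2}$ on the later groups. Thus $\|f_l(G)\|_{L_2}^2\le(a_l^2+1/L_{i+1})s_l^2$, and
\begin{equation}\label{rows}
\sum_l\|f_l(G)\|_{L_2}\le\kappa\Big(1+\sum_i\frac{L_i}{L_{i+1}}\Big)^{1/2}\le2\kappa.
\end{equation}

Now let $\upsilon$ vary, write $f_l^\upsilon$ and $f^{\upsilon,\eps}$ for the functionals just constructed, and define
\[
q(x)=\max_{\upsilon,\eps}\frac{|f^{\upsilon,\eps}(x)|}{1+\|f^{\upsilon,\eps}\|}.
\]
Then $q(G)\le\max_\upsilon\sum_l|f_l^\upsilon(G)|$. By \eqref{maximal} and \eqref{rows}, $\|q(G)\|_{L_2}\le2\lambda\kappa\le\delta$. By \eqref{trace}, for each $\upsilon$,
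\[
K^{-1}\|P_\upsilon\|_{L_2}\le2\|q(P_\upsilon)\|_{L_2}+2D^{-2}.
\]
Taking $L_2$-norms in $\upsilon$ gives the same inequality for $P'$. Since $\|P-P'\|\le\pi D^{-1/2}$, the lower bound for $\|q(P)\|_{L_2}$ follows.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\|x_n\|=1$. Since $\X$ is reflexive, $(x_n)_n$ is weakly null. Choose successive progressions of indices so that every power of $2$ occurs infinitely often as a length. If they are chosen far enough apart, a small perturbation replaces the corresponding subsequence of $(x_n)_n$ by an equivalent normalized one in which different progressions are supported in successive finite intervals. The associated systems in $L_p(\X)$ are then equivalent too. As the RUC and RUD properties pass to subsequences, we may work with the perturbed vectors.

List the progressions of length $D$ as rows $(x_{l,d})_d$. Fact \ref{fact3} and Lemma~\ref{basic}\ref{ba} give
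\[
\Big\|\sum_{l,d}c_{l,d}x_{l,d}\Big\|\le C_0D^{1/p_0-1/2}\Big(\sum_{l,d}|c_{l,d}|^2\Big)^{1/2}.
\]
By duality, for large $D$ these rows form a $(D,\kappa)$-array with $\kappa=C_0D^{1/p_0-1}$. So the number $\delta$ in Lemma~\ref{separate} tends to $0$ as $D\to\infty$.

Fix $r=\max\{2,p\}$, and fix one of the two orders $(\xi,\zeta)=(G,P)$ or $(P,G)$.

\medskip
\emph{Step 1: bounds in mean.} Let $k\in\N$ and let $D$ be large. Choose successive sets of rows $B_i$ of the array, with $|B_i|=L_i$ and supported in $(5DL_i,\infty)$. By \eqref{orth}, the sums
\[
\gamma_i=(DL_i)^{-1/2}\sum_{l\in B_i}\sum_d\eps_{l,d}x_{l,d}
\]
satisfy $\frac1{64}\le\E\|\gamma_i\|^2\le64$. Lemma~\ref{flat} gives graded coefficients with
\[
\E\|G\|^2\ge\beta_{k+2}\qquad\text{and}\qquad\E A_{k+2}(G)\le10\,\E\|G\|^2.
\]
Apply Lemma~\ref{separate}, and then divide $P$ and $G$ by $\|G\|_{L_2}$. The number $\beta_{k+2}$ does not depend on $D$, so the normalized error $\delta\beta_{k+2}^{-1/2}$ is as small as we wish for a suitable $D=D(k)$. By \eqref{compare} and $A_2\le c_2A_0$, the normalized vectors satisfy
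\begin{equation}\label{cell}
\E A_k(\xi),\ \E A_k(\zeta)\le2560,\qquad\E q(\xi)^2\ge c^2,\qquad\E q(\zeta)^2\le\frac1k,
\end{equation}
where $c>0$ depends only on $\X$. By Lemma~\ref{basic}\ref{ba} and \ref{bc}, $A_k(\xi)$ and $A_k(\zeta)$ are bounded pointwise by $c_kD/\beta_{k+2}$. We call such a triple $(\xi,\zeta,q)$ a \emph{cell}. For fixed $k$, cells exist arbitrarily far out, with the same $D$ and the same pointwise bound.

\medskip
\emph{Step 2: bounds in $L_r$.} Take $R$ independent cells $(\xi^i,\zeta^i,q^i)$ on successive intervals $E^i\subset(R,\infty)$, and put
\[
\xi_k=\frac1{\sqrt R}\sum_i\xi^i,\qquad\zeta_k=\frac1{\sqrt R}\sum_i\zeta^i,\qquad q_k(x)^2=\frac14\sum_iq^i(E^ix)^2.
\]
By Lemma~\ref{basic}, we have $q_k\le\|\cdot\|$ and $\E\|\xi_k\|^2\le2560$. Moreover,
\begin{gather*}
A_k(\zeta_k)\le\frac1R\sum_iA_k(\zeta^i),\\
q_k(\zeta_k)^2=\frac1{4R}\sum_iq^i(\zeta^i)^2,\qquad q_k(\xi_k)^2=\frac1{4R}\sum_iq^i(\xi^i)^2.
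\end{gather*}
These are averages of independent random variables with a bound that depends only on $k$. For large $R$ they are therefore as close to their means in $L_r$ as we wish. By \eqref{cell}, we can arrange that
\[
\|A_k(\zeta_k)\|_{L_r}\le2561,\qquad\|q_k(\zeta_k)^2\|_{L_r}\le\frac1k,\qquad\E q_k(\xi_k)\ge\frac c4.
\]

Do this for $k=1,2,\dots$ on successive intervals, with all cells independent, and apply Proposition~\ref{criterion}. Given $\eta>0$, we obtain finite sums
\[
\mathbf P=\sum_{l,d}b_l\,\eps_l\,u^{[l]}_d\,x_{l,d},\qquad\mathbf G=\sum_{l,d}b_l\,\eps_{l,d}\,x_{l,d},
\]
where $l$ now indexes all the progressions used. The vector $u^{[l]}$ depends only on the cell containing $l$, and different cells have independent vectors. According to the order chosen at the start, we have
\begin{equation}\label{final}
\|\mathbf P\|_{L_p}<\eta\,\|\mathbf G\|_{L_p}\qquad\text{or}\qquad\|\mathbf G\|_{L_p}<\eta\,\|\mathbf P\|_{L_p}.
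\end{equation}

\medskip
\emph{Step 3: choice of the coefficients.} Along the progression $l$ we can write $\phi_{l,d}=\chi_l\psi^d$ with $\chi_l$ unimodular. Let the $w_l$ be independent of each other and of the $u^{[l]}$, and uniform on the unimodular scalars. Consider the random coefficients $c_{l,d}=b_lw_lu^{[l]}_d$.

At a fixed point $z$, multiplying $c_{l,d}$ by $\phi_{l,d}(z)$ replaces $w_l$ by $w_l\chi_l(z)$, and it replaces the variable $t$ of each cell by $t\psi(z)$. This does not change their joint distribution. In the real case $\phi_{l,d}=1$, so nothing changes at all. By Fubini's theorem and the contraction principle,
\[
\E\Big\|\sum_{l,d}c_{l,d}x_{l,d}\phi_{l,d}\Big\|_{L_p(\X)}^p=\E\Big\|\sum_{l,d}c_{l,d}x_{l,d}\Big\|^p\sim\|\mathbf P\|_{L_p}^p.
\]
Here and below, the implied constants depend only on $p$. Hence the norm of $\sum c_{l,d}x_{l,d}\phi_{l,d}$ is $\lesssim\|\mathbf P\|_{L_p}$ for one value of the coefficients, and $\gtrsim\|\mathbf P\|_{L_p}$ for another.

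For every value of the coefficients we have $|c_{l,d}\phi_{l,d}|=b_l$. So Kahane's inequality and the contraction principle give
\[
\E_\eps\Big\|\sum_{l,d}\eps_{l,d}c_{l,d}x_{l,d}\phi_{l,d}\Big\|_{L_p(\X)}\sim\|\mathbf G\|_{L_p}.
\]
Both orders in \eqref{final} are available for every $\eta>0$. The first shows that $(x_n\phi_n)_n$ is not RUC, and the second shows that it is not RUD.
\end{proof}

\end{document}
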